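# Max-Plus Limit for Arbitrary Complex Variables and Its Application to Zeros of Solutions of Linear Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The max-plus limit of $\varepsilon\log\sum_j e^{U_j/\varepsilon}$ is shown to exist for all complex $U_j$, its real part being taken outside a set of density zero. Its value is obtained by counting roots of a Laurent polynomial. This extends the Jessen–Tornehave mean motion theorem to complex exponents. Amplitudes and phases from a Hardy field are also allowed, under a sharp condition on the phases. Any associative algebra computing the limit is shown to retain every variable. As an application, an asymptotic law is derived for the real zeros of solutions of linear differential equations with rational coefficients.

**Keywords:** ultradiscretization, complex variables, max-plus algebra, mean motion, Hardy fields, linear differential equations

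## 1. Introduction

Ultradiscretization turns integrable difference equations into soliton cellular automata [1, 2]. One substitutes $u=e^{U/\varepsilon}$ and lets $\varepsilon\to+0$, so that sums become maxima and products become sums. The procedure needs positive quantities. Kasman and Lafortune [3] gave conditions under which negative terms do no harm, and Viro [4] treated complex numbers by making addition multivalued.

Yajima, Nakajima and Asano [5] proposed the single-valued operation
$$
\mathcal M(U_1,\dots,U_N)=\lim_{\varepsilon\to+0}\varepsilon\log\sum_{j=1}^N e^{U_j/\varepsilon},\qquad U_j\in\mathbb C. \tag{1.1}
$$
They evaluated it for two variables, and for variables with equal real parts and equally spaced imaginary parts. In general they discarded the terms whose real parts are not maximal and left the remaining limit unevaluated. They also asked for an associative version of the algebra.

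With $t=1/\varepsilon$, the imaginary part of (1.1) is the mean angular velocity of the sum. When all real parts are equal, its existence is Lagrange's mean motion problem. Weyl [6] solved that problem for independent frequencies and Jessen and Tornehave [7] in general, and Favorov [8] extended it to several variables.

These theorems concern almost periodic sums. They do not settle (1.1), because the smaller terms cannot be discarded. For example,
$$
e^{it}+e^{-it}+e^{(-1+i)t}=e^{it}\left(1+e^{-t}+e^{-2it}\right), \tag{1.2}
$$
and the last factor has positive real part. Hence $\mathcal M(i,-i,-1+i)=i$, whereas the rule of [5] gives $0$.

In this paper we prove that (1.1) always exists, and we evaluate it. The proof covers sums whose amplitudes and phases belong to a Hardy field, and determines exactly which groups of phases guarantee a limit. We then answer the question on associativity, and count the real zeros of solutions of linear differential equations of any order. To our knowledge, such counts were available for quasi-periodic functions [7, 9] and for second-order equations (see [10]). Bell and Gerhold [11] proved a related density theorem for the signs of recurrence sequences.

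Several tools are borrowed. Averaging the increment of the argument over a torus is the method of [6, 7]. For constant coefficients, our root count is the symmetric derivative of the Jessen–Ronkin function [7, 12]. The threshold $\log t$ comes from Boshernitzan's equidistribution theorem [13], the estimate in the Appendix adapts Voorhoeve's [14], and our factorization resembles the toral–atoral one of [15]. The new step is an elimination argument that controls the zeros on the torus while the coefficients degenerate.

The limit is constructed in §2 and its operation rules are studied in §3. Differential equations are treated in §4, and §5 lists the remaining problems.

## 2. Max-Plus Type Transformation for Arbitrary Complex Variables

A Hardy field is a field of germs of real functions at $t=+\infty$ that is closed under differentiation. Its elements are eventually monotone and of constant sign. Every Hardy field lies in a maximal one, and we fix a maximal Hardy field $H$. It contains $\mathbb R(t)$, is real closed, and is closed under $\exp$, $\log$ and integration. It also contains $\cos\chi$ and $\sin\chi$ for every bounded $\chi\in H$ [16, 17].

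We put $\mathbb K=H+iH$ and consider nonzero germs
$$
u(t)=\sum_{j=1}^N a_j(t)e^{i\phi_j(t)},\qquad a_j\in\mathbb K,\quad \phi_j\in H,\quad \phi_j=O(t). \tag{2.1}
$$
The sum in (1.1) has $a_j=e^{t\,\mathrm{Re}\,U_j}$ and $\phi_j=t\,\mathrm{Im}\,U_j$. Throughout, $t\ge t_0$ with $t_0$ large enough.

By the Appendix, the zeros of $u$ have finite order, so $\mathrm{Im}(u'/u)$ extends continuously across them. As the imaginary part of $\log u$ we take
$$
A_u(T)=\int_{t_0}^T\mathrm{Im}\,\frac{u'}{u}\,dt. \tag{2.2}
$$
Up to a constant, this is the argument followed continuously modulo $\pi$. It is the convention that yields the two-variable rule of [5]. The Appendix also shows that the variation of $A_u$ on unit intervals is bounded.

Let $\Gamma\subset H$ be a finitely generated additive group that contains the $\phi_j$ and whose elements are $O(t)$. Modulo bounded elements, $\Gamma$ is free abelian, and the elements that are $O(\log t)$ form a direct summand. Choose a basis $\gamma=(\gamma^{\rm f},\gamma^{\rm s})$ with $d$ elements, in which the $\ell$ slow phases $\gamma^{\rm s}$ are a basis of this summand. By l'Hôpital's rule there are finite limits
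$$
\gamma'\to\omega=(\omega^{\rm f},0),\qquad t\,(\gamma^{\rm s})'\to\beta. \tag{2.3}
$$
We shall use two conditions.

- **(C1)** No unbounded element of $\Gamma$ is $O(\log t)$. Equivalently, $\ell=0$.
- **(C2)** No unbounded element of $\Gamma$ is $o(\log t)$. Equivalently, the entries of $\beta$ are rationally independent.

The first implies the second. We assume (C2) until we come to sharpness.

Bounded phases can be absorbed in the amplitudes. Hence
$$
u(t)=F(t,\gamma(t)),\qquad F(t,\theta)=\sum_{m\in\mathbb Z^d}c_m(t)z^m,\qquad z_k=e^{i\theta_k}, \tag{2.4}
$$
where $F$ is a nonzero Laurent polynomial over $\mathbb K$. If $d=0$, then $u\in\mathbb K$ and $A_u$ is bounded, so we suppose $d\ge1$. For any such polynomial we write
$$
F^*=\sum_m\bar c_mz^{-m},\qquad \|F\|=\max_m|c_m|\in H,\qquad \operatorname{in}F=\lim_{t\to\infty}\frac{F}{\|F\|}.
$$
On the torus $\mathbb T^d$ we have $F^*=\bar F$. The leading part $\operatorname{in}F$ is a nonzero Laurent polynomial with constant coefficients, and we set $\operatorname{in}0=0$. Averages over a torus are denoted by $\langle\cdot\rangle$.

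**First, we construct the value of the limit.** For fixed $t$ put
$$
n_k(t)=\left\langle\mathrm{Im}\,\frac{\partial F/\partial\theta_k}{F}\right\rangle. \tag{2.5}
$$
The integrand is integrable, by the Appendix applied to each coordinate circle. Write $F=z_k^LP(z_k)$, where $P$ has degree $M$ and a nonzero constant term. The average of $\mathrm{Re}[z_k/(z_k-a)]$ over $\theta_k$ is $1$, $1/2$ or $0$ according as $|a|<1$, $|a|=1$ or $|a|>1$. Therefore
$$
n_k(t)=L+\frac M2+\frac12\langle\sigma_k(t,\cdot)\rangle, \tag{2.6}
$$
where $\sigma_k$ is the number of roots of $P$ inside the unit circle minus the number outside. It is a function of $t$ and of the other angles.

By the Schur–Cohn theorem [18], $\sigma_k$ is the signature of the Hermitian matrix $S$ defined by
$$
\frac{P^\#(z)\overline{P^\#(w)}-P(z)\overline{P(w)}}{1-z\bar w}=\sum_{r,s=0}^{M-1}S_{rs}z^r\bar w^s,\qquad P^\#(z)=z^M\overline{P(1/\bar z)}.
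$$
Write $\det(xI-S)=\sum_rQ_rx^r$. The $Q_r$ are Laurent polynomials over $\mathbb K$, real on the torus. Since all eigenvalues are real, Descartes' rule gives the signature exactly: it is the number of sign changes in $(Q_r)_r$ minus the number in $((-1)^rQ_r)_r$.

At almost every point of the torus, each $Q_r$ eventually has the sign of $\operatorname{in}Q_r$. Let $\sigma_k^\infty$ be the same difference of sign changes, formed from the $\operatorname{in}Q_r$. Dominated convergence gives
$$
n_k(F):=\lim_{t\to\infty}n_k(t)=L+\frac M2+\frac12\langle\sigma_k^\infty\rangle. \tag{2.7}
$$
Thus the vector $n(F)$ is expressed through the volumes of finitely many explicit semialgebraic subsets of a torus. By (2.5), $n(F_1F_2)=n(F_1)+n(F_2)$.

**Secondly, we remove the self-conjugate factor.** Let $G=\gcd(F,F^*)$ in the factorial ring $\mathbb K[z_1^{\pm1},\dots,z_d^{\pm1}]$. Then $G^*=cz^mG$ for some $c\in\mathbb K^\times$ and $m\in\mathbb Z^d$, and $F/G$ is coprime to its conjugate. The function $g(t)=G(t,\gamma(t))$ satisfies $\bar g=ce^{im\cdot\gamma}g$. Logarithmic differentiation gives
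$$
A_g(T)=-\tfrac12m\cdot\gamma(T)+O(1),\qquad n(G)=-\tfrac12m.
$$
Hence $A_g(T)/T\to\omega\cdot n(G)$. Both $A$ and $n$ are additive under products. In studying $A_u$ we may therefore assume that $F$ and $F^*$ are coprime.

**Next, we locate the zeros of $F$ for large $t$.** By Gauss's lemma, $F$ and $F^*$ stay coprime as polynomials in $z_k$ over the field of rational functions in the other variables. So the ideal $(F,F^*)$ contains a nonzero $R_k$ that does not involve $z_k$.

The polynomials $\operatorname{in}R_1,\dots,\operatorname{in}R_d$ have no common factor, because such a factor could involve none of the variables. Their common zero set $Y\subset(\mathbb C^\times)^d$ thus has complex dimension at most $d-2$. Consequently the real algebraic set $Z=Y\cap\mathbb T^d$ has real dimension at most $d-2$. Negative dimension means that the set is empty.

Every zero of $F(t,\cdot)$ on the torus is a zero of all the $R_k$, and $R_k/\|R_k\|\to\operatorname{in}R_k$ uniformly. We conclude that
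$$
F(t,\cdot)\ \text{has no zero on a given compact subset of }\mathbb T^d\setminus Z\text{ once }t\text{ is large.} \tag{2.8}
$$
This holds even when $\operatorname{in}F$ vanishes on a hypersurface of the torus, as it does in (1.2).

Let $Z_0$ be the zero set of $\operatorname{in}F$ on $\mathbb T^d$, and put
$$
B=(Z-[0,1]\omega)\cup Z_0\cup(Z_0-\omega).
$$
This closed set is null, since sweeping $Z$ along a segment raises its dimension by at most one.

We need a refinement when $\ell>0$. By the theorem on the dimension of fibres, there is a nonzero Laurent polynomial $\Delta(z^{\rm s})$ with the following property. Wherever $\Delta\ne0$, the fibre of $Y$ has dimension at most $d-\ell-2$, and $\operatorname{in}F$ does not vanish identically on the fibre of the torus. Translation by multiples of $\omega$ preserves the fibres. Hence
$$
B\ \text{is null in each fibre }\mathbb T^{d-\ell}\times\{\theta^{\rm s}\}\text{ with }\Delta(e^{i\theta^{\rm s}})\ne0. \tag{2.9}
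$$

**We now compare the true increment with a frozen one.** Define
$$
J(t)=A_u(t+1)-A_u(t),\qquad D_t(\theta)=\int_0^1\mathrm{Im}\,\frac{\omega\cdot\nabla_\theta F}{F}(t,\theta+s\omega)\,ds.
$$
For each $t$, the function $D_t$ is defined almost everywhere. By the Appendix, $J$ and $D_t$ are bounded independently of $t$ and $\theta$.

Fix $\theta_0\notin B$ and lift it to $\mathbb R^d$. Choose $\delta>0$ so that the closed $2\delta$-neighbourhood $\Omega$ of the segment $[\theta_0,\theta_0+\omega]$ misses $Z$, and the closed $2\delta$-balls about its ends miss $Z_0$. By (2.8), $F$ has no zero on the convex set $[t_1,\infty)\times\Omega$ for some $t_1$. It therefore has a continuous argument $\alpha(t,\theta)$ there. On the two balls, $F/\|F\|$ tends uniformly to a function without zeros. So $\alpha(t,\cdot)$ converges uniformly on them to a continuous function $\alpha_\infty$.

Let $|\theta-\theta_0|<\delta$. For large $t$, (2.3) shows that the arc $\theta+\gamma(t+s)-\gamma(t)$, $0\le s\le1$, stays in $\Omega$ and ends at $\theta+\omega+o(1)$. Hence $D_t(\theta)$ equals
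$$
\alpha_\infty(\theta+\omega)-\alpha_\infty(\theta)+o(1),
$$
and so does $J(t)$ whenever $\gamma(t)\equiv\theta\pmod{2\pi}$. Both errors are uniform in $\theta$.

It follows that $D=\lim D_t$ is bounded and continuous outside $B$. We set $D=0$ on $B$. A finite covering gives
$$
J(t)-D(\gamma(t))\to0\quad\text{as }t\to\infty\text{ with }\gamma(t)\text{ in a compact subset of }\mathbb T^d\setminus B. \tag{2.10}
$$
Translation invariance gives $\langle D_t\rangle=\omega\cdot n(t)$, so dominated convergence yields
$$
\langle D\rangle=\omega\cdot n(F). \tag{2.11}
$$

**Lastly, we average over $t$.** Let $\mu_T$ be the distribution of $\gamma(t)$ on $\mathbb T^d$ when $t$ is uniform in $[t_0,T]$. To find its Fourier coefficients, put $\chi=m\cdot\gamma$.

If $m^{\rm f}\ne0$, then $|t\chi'|\to\infty$ and $\chi'$ is monotone. Van der Corput's bound $|\int_I e^{i\chi}dt|\le4/\min_I|\chi'|$, applied on $I=[\eta T,T]$ for each $\eta>0$, gives
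$$
\frac1T\int_{t_0}^Te^{i\chi}dt\to0. \tag{2.12}
$$
If $m^{\rm f}=0$, then $\chi(sT)-\chi(T)\to(m^{\rm s}\cdot\beta)\log s$ for $0<s\le1$. The same average is then $e^{i\chi(T)}/(1+im^{\rm s}\cdot\beta)+o(1)$.

For $\xi\in\mathbb T^\ell$, let $\nu_\xi$ be the distribution of $(\theta^{\rm f},\xi-r\beta)$, where $\theta^{\rm f}$ is uniform and $r\ge0$ independently has density $e^{-r}$. Comparing Fourier coefficients, we see that $\mu_T\to\nu_\xi$ weakly along any sequence $T\to\infty$ with $\gamma^{\rm s}(T)\to\xi$.

By (C2), the function $r\mapsto\Delta(e^{i(\xi-r\beta)})$ is a nonzero exponential sum, so its zeros are isolated. Then (2.9) gives $\nu_\xi(B)=0$ for every $\xi$. Since $\nu_\xi$ depends weakly continuously on $\xi$, the function
$$
\Phi(\xi)=\int D\,d\nu_\xi
$$
is continuous. By (2.11), its mean is $\omega\cdot n(F)$.

Along a sequence as above, $\int D\,d\mu_T\to\Phi(\xi)$. Moreover, small closed neighbourhoods of $B$ have small $\nu_\xi$-measure, hence small $\mu_T$-measure in the limit. By (2.10) and boundedness, the average of $|J-D\circ\gamma|$ therefore tends to zero. Also $A_u(T)=\int_{t_0}^TJ\,dt+O(1)$. Compactness of $\mathbb T^\ell$ now gives
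$$
\frac{A_u(T)}T=\Phi(\gamma^{\rm s}(T))+o(1). \tag{2.13}
$$
Restoring the factor $G$ only adds the constant $\omega\cdot n(G)$ to $\Phi$.

For the real part, assume (C1), so that $\gamma$ is equidistributed, and let $F$ be the original polynomial. We have
$$
|u|/\|F\|=|\operatorname{in}F(\gamma)|+o(1).
$$
For every $\delta>0$, the set $E=\{t:|u|<\|F\|/t\}$ is eventually contained in $\{t:|\operatorname{in}F(\gamma(t))|\le\delta\}$. The upper density of the latter tends to zero with $\delta$. Thus $E$ has density zero, and outside it $\ln|u|=\ln\|F\|+O(\log t)$. An exceptional set is unavoidable, because $u$ may have arbitrarily large zeros.

It remains to show that (C1) is sharp. Suppose $\chi\in\Gamma$ is unbounded and $O(\log t)$, and $\psi\in\Gamma$ satisfies $\psi'\to\omega_0\ne0$. Consider
$$
u=1+e^{i(\psi+\chi)}+e^{i(\psi-\chi)}=1+2e^{i\psi}\cos\chi.
$$
Since $t\chi'$ is bounded, there is $c>0$ such that $\chi$ varies by at most $1/4$ on each interval $[T,(1+c)T]$. If $\cos\chi(T)=0$, then $\mathrm{Re}\,u>0$ on this interval, and $A_u$ changes by $O(1)$. If $\cos\chi(T)=1$, then $\mathrm{Re}(ue^{-i\psi})>0$ on it, and $A_u$ changes by $\omega_0cT+o(T)$. Both cases occur for arbitrarily large $T$, so $A_u(T)/T$ has no limit.

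We have proved the following.

**Theorem 1.** *Let $u$ be a nonzero sum (2.1) with phases in $\Gamma$, written as in (2.4).*

1. *Under (C1), $A_u(T)/T\to\omega\cdot n(F)$, with $n(F)$ given by (2.7). Outside a set of density zero, $t^{-1}\ln|u|$ tends to $X=\lim t^{-1}\ln\|F\|\in[-\infty,\infty]$.*
2. *Under (C2), eq. (2.13) holds with a continuous function $\Phi$ of mean $\omega\cdot n(F)$.*
3. *If $\Gamma$ contains an element that is not $o(t)$, then (C1) is also necessary for $A_u(T)/T$ to converge for all such sums.*

Condition (C1) always holds for constant $U_j$. Write $\mathrm{Im}\,U_j=m_j\cdot\omega$, where $m_j\in\mathbb Z^d$ and the entries of $\omega$ are rationally independent. Then
$$
\boxed{\ \mathcal M(U_1,\dots,U_N)=\max_j\mathrm{Re}\,U_j+i\,\omega\cdot n\Big(\sum_{j=1}^Ne^{t\,\mathrm{Re}\,U_j}z^{m_j}\Big).\ } \tag{2.14}
$$
Here the leading parts $\operatorname{in}Q_r$ in (2.7) are found by selecting the largest exponential that occurs in $Q_r$. Part 1 also applies when the $U_j$ are convergent Puiseux series in $\varepsilon$, bounded as $\varepsilon\to+0$.

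## 3. Operation Rules of $\mathcal M$ and the Obstruction to the Associative Law

In this section the sums have constant exponents and constant complex coefficients, and we write $\mathcal M[u]=X+i\omega\cdot n(F)$. The rule
$$
\mathcal M[uv]=\mathcal M[u]+\mathcal M[v]
$$
is immediate, so $\mathcal M$ extends to all nonzero quotients of such sums. Consider a rational difference equation whose coefficients and initial values are such quotients. Its solution then has a max-plus limit at every step where it is defined and nonzero, whether or not subtractions occur.

The smaller terms may be discarded if $\operatorname{in}F$ is coprime to its conjugate. Indeed, elimination as in §2 then shows that $\operatorname{in}F$ has no zero on almost every coordinate circle. The integrand in (2.5) converges uniformly on each such circle, so $n(F)=n(\operatorname{in}F)$.

Without this hypothesis, the effect of a small term can be arithmetic. For coprime odd positive integers $p,q$ and any $c>0$, we have
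$$
\mathcal M\left(i,\,-i,\,-c+\frac{ip}q\right)=\frac{i\,\kappa(p)}q,\qquad\kappa(s)=(-1)^{(s-1)/2}. \tag{3.1}
$$
To see this, take $\omega=1/q$ and $F=z^q+z^{-q}+\delta z^p$ with $\delta=e^{-ct}$. One root tends to $e^{i\pi s/2q}$ for each odd $s$ modulo $4q$, and any others tend to infinity. The root with index $s$ satisfies
$$
\ln|z|=-\frac{\delta}{2q}\,\kappa(s)\sin\frac{\pi ps}{2q}+O(\delta^2).
$$
Multiplication by $p$ permutes the odd residues, and $\kappa$ is multiplicative. Hence
$$
n(F)=\frac12\sum_s\kappa(s)\operatorname{sgn}\sin\frac{\pi ps}{2q}=\kappa(p)\sum_{\substack{0<s<2q\\ s\text{ odd}}}\kappa(s)=\kappa(p).
$$

We turn to the associative law. One could try to restore it by attaching auxiliary data to each value of $\mathcal M$. We show that these data must encode all the variables.

Call $\sum_je^{U_jt}$ a *positive sum*, repetitions being allowed. Let $f\ne g$ be positive sums. Choose $\omega\in\mathbb R^d$, $d\ge1$, with rationally independent entries whose integer span contains all their frequencies. We regard the sums as functions of $t$ and $\theta$, evaluated at $\theta=\omega t$. Their difference has the form
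$$
b=g-f=e^{x_0t}\,(b_0(\theta)+o(1)),
$$
where $b_0$ is a nonzero trigonometric polynomial with integer coefficients.

Consider the Fejér kernel
$$
\Lambda_r(\theta)=\prod_{k=1}^d\ \sum_{|m|<r}\left(1-\frac{|m|}r\right)e^{im\theta_k}.
$$
As $r\to\infty$, it tends to zero almost everywhere, while each fixed coefficient tends to one. Let $C$ be an integer exceeding the moduli of the coefficients of $b_0$. For large $r$, the polynomial $h_0=r^d(b_0+C\Lambda_r)$ has nonnegative integer coefficients. Also $r^{-d}\,\mathrm{Re}(\bar h_0b_0)\to|b_0|^2$ almost everywhere. We fix $r$ so large that $\mathrm{Re}(\bar h_0b_0)>0$ on more than three quarters of the torus.

Take $x$ larger than the real parts of all exponents in $f$ and $g$. For real $\lambda$ rationally independent of the entries of $\omega$, put
$$
v=f+e^{xt}h_0,\qquad h=e^{xt}h_0+e^{i\lambda t}\bar v.
$$
Then $h$ is a positive sum. Since $f+h=2e^{i\lambda t/2}\,\mathrm{Re}(ve^{-i\lambda t/2})$, we have
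$$
\mathrm{Im}\,\mathcal M[f+h]=\lambda/2. \tag{3.2}
$$

On the other hand, $g+h$ corresponds to the polynomial $F=(v+b)+wv^*$, with a new variable $w=e^{i\lambda t}$. This polynomial does not depend on $\lambda$. Its root in $w$ lies outside the unit circle wherever $|v+b|>|v|$, and
$$
|v+b|^2-|v|^2=2e^{(x+x_0)t}\left(\mathrm{Re}(\bar h_0b_0)+o(1)\right).
$$
By (2.6), the $w$-component of $n(F)$ is at most $1/4$. Theorem 1 therefore gives $\mathrm{Im}\,\mathcal M[g+h]\le\lambda/4+O(1)$ as $\lambda\to+\infty$. For large $\lambda$ this differs from (3.2).

Distinct exponentials are linearly independent, so a positive sum determines its list of exponents up to order. We obtain the following.

**Theorem 2.** *For any two different positive sums $f$ and $g$, there is a positive sum $h$ with $\mathcal M[f+h]\ne\mathcal M[g+h]$. Consequently, suppose that a semigroup $(\mathcal S,\oplus)$ and maps $\iota:\mathbb C\to\mathcal S$ and $\rho:\mathcal S\to\mathbb C$ satisfy*
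$$
\rho\big(\iota(U_1)\oplus\cdots\oplus\iota(U_N)\big)=\mathcal M(U_1,\dots,U_N)
$$
*for all finite lists. Then $\iota(U_1)\oplus\cdots\oplus\iota(U_N)$ determines $U_1,\dots,U_N$ up to order.*

The positive sums themselves form such a semigroup. They are therefore the smallest associative algebra that computes $\mathcal M$.

## 4. Application of the $\mathcal M$ Operation to Linear Differential Equations

We first express a count of zeros through an argument. For $u$ as in (2.1) and $r\ge1$, put
$$
g=|u|^2+|u'|^2+\cdots+|u^{(r-1)}|^2,\qquad w=g'+ig.
$$
Both are nonzero sums with phases in $\Gamma$. The zeros of $g$ are the zeros of $u$ of order at least $r$.

The argument of $w$, followed modulo $\pi$, lies in $\pi\mathbb Z$ only at zeros of $g$. At a zero $\tau$ of order $k$ we have $g/g'\sim(t-\tau)/k$, so every such crossing is upward. Hence
$$
\#\{t\in[t_0,T]:u\text{ vanishes at }t\text{ to order at least }r\}=\frac{A_w(T)}\pi+O(1). \tag{4.1}
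$$
By the Appendix, the orders are less than $N$. Thus the existence statements in parts 1 and 2 of Theorem 1 also hold for the number of zeros, counted with or without multiplicity. In particular, the real zeros of every nonzero solution of a linear equation with constant coefficients have a density on $[0,\infty)$.

Now consider
$$
y^{(n)}+b_1(t)y^{(n-1)}+\cdots+b_n(t)y=0,\qquad b_j\in\mathbb C(t). \tag{4.2}
$$
We use two known facts.

(a) By the classical asymptotic theory [19, §19], there is a basis of solutions
$$
y_l=e^{q_l(t)}t^{\lambda_l}(\log t)^{k_l}(1+o(1)),\qquad t\to+\infty,
$$
with distinct triples $(q_l,\lambda_l,k_l)$. Here the $q_l$ are polynomials in a root of $t$ without constant term, $\lambda_l\in\mathbb C$, and the $k_l$ are nonnegative integers.

(b) By a theorem of Aschenbrenner, van den Dries and van der Hoeven [17], every monic homogeneous linear equation over $\mathbb K$ has a basis of solutions of the form $ae^{i\phi}$, with $a\in\mathbb K^\times$ and $\phi\in H$.

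We also note that an element $W\in H$ tending to $+\infty$ may be taken as a new independent variable, because $H\circ W^{-1}$ is again a Hardy field.

Put $p_l=\mathrm{Im}(q_l+\lambda_l\log t)$. We claim that each phase $\phi$ in (b) differs from some $p_l$ by a bounded function. Expand $ae^{i\phi}$ in the basis (a), and divide by the largest of the factors $|e^{q_l}t^{\lambda_l}|(\log t)^{k_l}$ that occur. The resulting amplitude is a bounded element of $\mathbb K$, so it has a limit $c$. After relabelling, we get
$$
ce^{i\phi}-\sum_{l=1}^Lc_le^{ip_l}\to0, \tag{4.3}
$$
where $L\ge1$, the $c_l$ are nonzero, and $p_1,\dots,p_L$ are distinct.

The differences $p_l-p_1$ for $l\ne1$ are unbounded. If $\phi-p_1$ were also unbounded, we could take the smallest of the moduli of all these differences as the independent variable. Multiplying (4.3) by $e^{-ip_1}$ and averaging by (2.12) would give $c_1=0$. This proves the claim.

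Every solution of (4.2) is therefore a sum $\sum_la_le^{ip_l}$ with $a_l\in\mathbb K$. If some $\mathrm{Im}\,q_l$ is nonzero, let $\varrho>0$ be the largest exponent of $t$ in these functions, and use the variable $s=t^\varrho$. The phases become real combinations of $\log s$ and of powers $s^a$ with $0<a\le1$. So (C2) holds with $\gamma^{\rm s}=\beta\log s$, and (C1) holds if all $\lambda_l$ are real. If every $\mathrm{Im}\,q_l$ vanishes, the phases are linear in $s=\log t$, and (C1) holds in that variable.

Theorem 1 and (4.1) now give the following.

**Theorem 3.** *Let $y$ be a nonzero solution of (4.2). Let $Q(T)$ denote either $A_y(T)$ or the number of zeros of $y$ in $[t_0,T]$, counted with or without multiplicity. If some $\mathrm{Im}\,q_l$ is nonzero, then*
$$
Q(T)=T^\varrho\big(\Psi(\log T)+o(1)\big), \tag{4.4}
$$
*where $\Psi$ is continuous and quasi-periodic. The function $\Psi$ is constant when all $\lambda_l$ are real. If every $\mathrm{Im}\,q_l$ vanishes, then $Q(T)/\log T$ converges.*

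The modulation does occur. The function $1+2\cos(\log t)\cos t$ solves an equation of the form (4.2). It has no zeros where $|\cos\log t|\le1/4$, and it has a zero in every half-period $[k\pi,(k+1)\pi]$ on which $\cos\log t\ge3/4$. By the interval argument at the end of §2, its zeros have no density.

## 5. Concluding Remarks and Discussions

The complex max-plus operation is defined for every finite list of complex numbers, and (2.14) gives its value. It agrees with the two-variable rule of [5]. The many-variable rule of [5] needs correction, as (3.1) shows, although discarding smaller terms is valid when the leading part is coprime to its conjugate. Theorem 2 shows that associativity requires keeping the whole sum.

Three problems remain. We have obtained no rate of convergence in Theorem 1. For unbounded phases that are $o(\log t)$, we have shown that the limit can fail, but have given no analogue of (2.13). Finally, $\Psi$ may vanish identically, in which case (4.4) gives only $Q(T)=o(T^\varrho)$ and does not decide whether there are infinitely many zeros.

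## Appendix

For a function $v$ whose zeros have finite order and a compact interval $I$, put
$$
V_I(v)=\int_I\left|\mathrm{Im}\,\frac{v'}v\right|dt+\pi\mathcal N_I(v),
$$
where $\mathcal N_I$ counts zeros with multiplicity. Near a zero $\tau$, write $v=(t-\tau)^kv_1$ with $v_1(\tau)\ne0$. Then $\mathrm{Im}(v'/v)=\mathrm{Im}(v_1'/v_1)$ is continuous. The germs below have all the derivatives needed once $t_0$ is large. Clearly $V_I(v_1v_2)\le V_I(v_1)+V_I(v_2)$.

We prove that, for large $t_0$, a nonzero sum (2.1) has only zeros of order less than $N$ and satisfies
$$
V_I(u)\le\frac{3\pi N}2+\sum_{j=1}^N\int_I|\phi_j'-\phi_{j-1}'|\,dt,\qquad\phi_0=0, \tag{A.1}
$$
for all $I\subset(t_0,\infty)$.

The main ingredient is the complex Rolle inequality of Voorhoeve [14],
$$
V_I(v)\le V_I(v')+\pi. \tag{A.2}
$$
To verify it, we may assume that the ends of $I$ are not zeros of $vv'$, since otherwise we enlarge $I$ slightly and pass to the limit. Put
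$$
f_1=\mathrm{Im}(v'/v),\qquad f_2=\mathrm{Im}(v''/v'),\qquad h=|\mathrm{Arg}(v'/v)|\in[0,\pi].
$$
Between zeros of $vv'$, the function $h$ is locally Lipschitz, and $h'=(f_2-f_1)\operatorname{sgn}f_1$ almost everywhere. Hence $|f_1|\le|f_2|-h'$.

At each of the $k_1$ distinct zeros of $v$, the function $h$ jumps by $-\pi$. At each of the $k_2$ other distinct zeros of $v'$, it jumps by at most $\pi$. Integration gives
$$
\int_I|f_1|\,dt\le\int_I|f_2|\,dt+\pi+\pi(k_2-k_1).
$$
Since $k_2-k_1\le\mathcal N_I(v')-\mathcal N_I(v)$, inequality (A.2) follows.

For $a\in\mathbb K^\times$, the germs $\mathrm{Re}\,a$, $\mathrm{Im}\,a$ and $\mathrm{Im}(a'/a)$ eventually have constant signs. So the argument of $a$ is monotone and stays in a quadrant, and
$$
V_I(ae^{i\phi})\le\frac\pi2+\int_I|\phi'|\,dt. \tag{A.3}
$$
This proves (A.1) for $N=1$.

For $N>1$, we may drop terms with zero amplitude, which does not increase the right side of (A.1). Put $v=u/(a_1e^{i\phi_1})$. If $v$ is eventually constant, (A.3) suffices. Otherwise $v'$ is a nonzero sum of $N-1$ terms, with amplitudes in $\mathbb K$ and phases $\phi_j-\phi_1$. By induction its zeros have order less than $N-1$, so those of $u$ have order less than $N$. The induction hypothesis, (A.2) and (A.3) then give (A.1).

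If the amplitudes are constant and the phases linear, they remain so throughout the induction. In that case (A.1) holds on every real interval, independently of the amplitudes. This is the uniform bound used for (2.5) and for $D_t$.

## References

1. D. Takahashi and J. Satsuma, J. Phys. Soc. Jpn. **59** (1990) 3514.
2. T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, Phys. Rev. Lett. **76** (1996) 3247.
3. A. Kasman and S. Lafortune, *When is negativity not a problem for the ultra-discrete limit?*, arXiv:nlin/0609034.
4. O. Viro, *Hyperfields for tropical geometry I*, arXiv:1006.3034.
5. T. Yajima, K. Nakajima and N. Asano, *Max-plus algebra for complex variables and its application to discrete Fourier transformation*, arXiv:nlin/0505056.
6. H. Weyl, Amer. J. Math. **60** (1938) 889.
7. B. Jessen and H. Tornehave, Acta Math. **77** (1945) 137.
8. S. Favorov, *Multidimensional version of Lagrange's problem on mean motion*, arXiv:0804.1791.
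9. E. Soprunova, *Zeros of systems of exponential sums and trigonometric polynomials*, arXiv:math/0401074.
10. M. Aschenbrenner, L. van den Dries and J. van der Hoeven, *Revisiting second-order linear differential equations over Hardy fields*, arXiv:2603.02013.
11. J. P. Bell and S. Gerhold, *The positivity set of a recurrence sequence*, arXiv:math/0506398.
12. M. Passare and H. Rullgård, Duke Math. J. **121** (2004) 481.
13. M. Boshernitzan, J. Anal. Math. **62** (1994) 225.
14. M. Voorhoeve, Math. Z. **151** (1976) 277.
15. J. Agler, J. E. McCarthy and M. Stankus, J. Geom. Anal. **16** (2006) 551.
16. M. Rosenlicht, J. Math. Anal. Appl. **93** (1983) 297.
17. M. Aschenbrenner, L. van den Dries and J. van der Hoeven, *Maximal Hardy fields*, arXiv:2304.10846; *The theory of maximal Hardy fields*, arXiv:2408.05232 (see the discussion following Corollary 9).
18. M. G. Krein and M. A. Naimark, Linear Multilinear Algebra **10** (1981) 265.
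19. W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, New York, 1965).
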